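\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Counting arcs in $\F_q^2$ by averaging and deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of points in $\F_q^2$ is called an arc if every line meets it at most twice. Write $A(q,k)$ for the number of arcs with $k$ points. Using hypergraph containers, Roche-Newton and Warren proved that
\[
A(q,k)\le \binom{2q^{2-t+3\delta/2}}{k}
\]
when $k=q^t$, $t\ge 1/2+\delta$ and $q$ is large. We give a one-page proof whose only tool is the Cauchy--Schwarz inequality. It shows that, for every $k$,
\[
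\binom qk\le A(q,k)\le 2^{O(q^{1/2}(\log q)^{3/2})}\binom{q+2}{k}.
\]
This bound also implies Nenadov's strengthening of their theorem, as well as their upper bounds for arcs in random sets and for the finite field Balogh--Solymosi problem.
\end{abstract}

\section{Introduction}

\subsection{Basics}

Let $q$ be a prime power. A set $P\subseteq\F_q^2$ is an \emph{arc} if no three of its points lie on a line, and $A(q,k)$ denotes the number of arcs with exactly $k$ points.

Two classical observations set the scale of the problem. The parabola $\{(x,x^2):x\in\F_q\}$ and all of its subsets are arcs, so $A(q,k)\ge\binom qk$. In the other direction, each of the $q+1$ lines through a point of an arc contains at most one further point of that arc. Hence an arc has at most $q+2$ points, a bound which goes back to Bose \cite{Bose}.

\subsection{Counting large arcs}

Roche-Newton and Warren \cite{RW} discovered that the growth of $A(q,k)$ changes near $k=q^{1/2}$. Below that point it stays fairly close to $\binom{q^2}{k}$. Above it, their main theorem gives a far smaller bound.

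\begin{theorem}[\cite{RW}, Theorem 2]\label{thm:RW}
Fix $\delta>0$, and let $q$ be large enough in terms of $\delta$. If $k=q^t$ is an integer and $t\ge\frac12+\delta$, then
\[
A(q,k)\le\binom{2q^{2-t+3\delta/2}}{k}.
\]
\end{theorem}

The theorem has since been strengthened three times. Bhowmick and Roche-Newton \cite{BR} obtained the bound $\binom{(1+o(1))q}{k}$ for $t>2/3$. Chen, Liu, Nie and Zeng \cite{CLNZ} obtained $\binom{O(q)}{k}$ once $k$ exceeds a large multiple of $q^{1/2}(\log q)^2$. Nenadov \cite{N} then proved the first part of Corollary \ref{cor:N} below, and his argument is the simplest earlier proof of Theorem \ref{thm:RW} that we know.

The purpose of this note is to give a simpler proof. Throughout, $s$ is the least positive integer such that
\begin{equation}\label{s}
\binom s2\ge 2(q+1)\ln q .
\end{equation}
Thus $s=(2+o(1))\sqrt{q\ln q}$ and $q^{2s}=2^{O(q^{1/2}(\log q)^{3/2})}$. Everything will follow from the next statement, which has no restriction on $q$ or $k$.

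\begin{theorem}\label{thm:cover}
There is a collection $\cC$ of at most $q^{2s}$ subsets of $\F_q^2$, each with at most $q+2$ points, such that every arc lies in a member of $\cC$. In particular, for every $k$,
\begin{equation}\label{main}
A(q,k)\le q^{2s}\binom{q+2}{k}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:N}
\begin{enumerate}
\item For each $\epsilon>0$ there is $K>0$ such that $A(q,k)\le\binom{(1+\epsilon)q}{k}$ whenever $q$ is large and $k\ge Kq^{1/2}(\log q)^{3/2}$.
\item The total number of arcs in $\F_q^2$ is $2^{q+O(q^{1/2}(\log q)^{3/2})}$.
\end{enumerate}
\end{corollary}

The second part sharpens the upper bound $2^{q+2q^{4/5+\delta}}$ of \cite{BR}.

\subsubsection*{Notation}

We write $X=O(Y)$ or $Y\gg X$ if $X\le cY$ for an absolute constant $c>0$. The symbols $\log$ and $\ln$ denote the binary and natural logarithms. For real $x\ge0$, we read $\binom xk$ as $\binom{\lfloor x\rfloor}{k}$. The line through distinct points $x$ and $y$ is $\ell_{xy}$.

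\subsection{Random sets and the Balogh--Solymosi problem}

The other two principal results of \cite{RW} also follow from \eqref{main}. Let $a(Q)$ be the maximum size of an arc inside $Q$. A set is \emph{$p$-random} if it includes each point of $\F_q^2$ independently with probability $p$.

\begin{theorem}\label{thm:random}
With probability at least $1-q^{-2s}$, a $p$-random set $Q$ satisfies
\[
a(Q)=O\bigl(pq+q^{1/2}(\log q)^{3/2}\bigr).
\]
\end{theorem}

For fixed $\delta>0$ and large $q$, this gives $a(Q)\le q^{1/2+2\delta}$ when $p<1/q$, and $a(Q)\le q^{1+2\delta}p^{1/2}$ when $p\ge1/q$. These are the two bounds of \cite[Theorem 3]{RW}. The order of $a(Q)$ was determined up to logarithmic factors for all $p$ in \cite{CLNZ}.

The last result is a finite field counterpart of a theorem of Balogh and Solymosi \cite{BS}.

\begin{theorem}[\cite{RW}, Theorem 7]\label{thm:BS}
Fix an integer $l\ge4$ and $\delta>0$. For all large $q$ there is a set $P\subseteq\F_q^2$ with $|P|\gg q^{\frac{l-2}{l-1}}$, with no $l$ points on a line and with $O(|P|^{\frac{2l-5}{l-2}})$ collinear triples, such that
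\[
a(P)\le|P|^{\frac{l-1}{l-2}\left(\frac12+\delta\right)}.
\]
\end{theorem}

\subsection{Containers and the idea of the proof}

The proofs in \cite{RW,BR,CLNZ} combine supersaturation estimates with the hypergraph container method of Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}. Nenadov replaces hypergraphs by graphs. He fixes part of the arc, and joins two points when their line meets that part. He shows by supersaturation that the resulting graph is locally dense. He then counts its independent sets with a lemma of Kohayakawa, Lee, R\"odl and Samotij \cite{KLRS}, which rests on the algorithm of Kleitman and Winston \cite{KW}.

That algorithm has to encode a \emph{given} independent set. A vertex of large degree need not belong to the set, so the algorithm must order the vertices, discard some of them, and allow its run to be reconstructed afterwards. We avoid this by proving only that every non-empty family of arcs has \emph{some} member which is easy to describe. We are then free to use any point of any arc in the family, and an average point is good enough. Deleting the arcs so described and repeating exhausts the family. The proof needs no auxiliary graph, no container lemma and no parameter other than $s$.

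The ingredients have precedents. Removing all the sets that contain a subset of small degree is the usual degeneracy argument of extremal set theory. Choosing a point that rules out many others is common to all container arguments, and convexity over the lines through a point is used in \cite{BR,N}. The inequality behind Lemma \ref{lem:step} occurs in the analysis of greedy constructions of complete caps by Davydov, Faina, Marcugini and Pambianco \cite[Section 6]{DFMP}, where it is applied to the set of all uncovered points. See also Nagy \cite{Nagy} for a greedy construction of saturating sets. What we have not found in the literature is the use of this greedy step inside an arbitrary family of arcs, which is what turns it into a counting argument.

\subsection{The structure of this paper}

Section \ref{sec:cover} proves Theorem \ref{thm:cover}, and Section \ref{sec:RW} deduces Theorem \ref{thm:RW} in a few lines. Together they form the whole proof, and they rely on no cited result. The remainder of Section \ref{sec:proofs} treats the other consequences.

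\section{Averaging and deletion}\label{sec:cover}

\subsection{Averaging lemma}

Given a family $\cF$ of arcs and a set $S\subseteq\F_q^2$, let
\[
V(S)=\bigcup_{P\in\cF:\ S\subseteq P}P,\qquad E(S)=|V(S)|-(q+2).
\]
Thus $y\in V(S)$ exactly when $S\cup\{y\}$ lies in a member of $\cF$.

\begin{lemma}\label{lem:step}
If $S$ is non-empty and $E(S)>0$, then there is a point $y\in V(S)\setminus S$ with
\[
E(S\cup\{y\})\le\Bigl(1-\frac{|S|}{q+1}\Bigr)E(S).
\]
\end{lemma}

\begin{proof}
Since $V(S)$ is non-empty, $S$ is an arc contained in $V(S)$. Put $U=V(S)\setminus S$ and $m=q+2-|S|$, so that $0\le m\le q+1$ and $|U|=m+E(S)>0$. Note that $S\cup\{y\}$ is an arc for every $y\in U$.

Fix $x\in S$. The $|S|-1$ lines joining $x$ to the other points of $S$ miss $U$, so the remaining $m$ lines through $x$ partition $U$. By the Cauchy--Schwarz inequality,
\[
\frac1{|U|}\sum_{y\in U}|U\cap\ell_{xy}|
=\frac1{|U|}\sum_{\ell\ni x}|U\cap\ell|^2
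\ge\frac{|U|}{m}\ge1+\frac{E(S)}{q+1}.
\]
Summing over $x\in S$ shows that some $y\in U$ satisfies
\[
\sum_{x\in S}\bigl(|U\cap\ell_{xy}|-1\bigr)\ge\frac{|S|}{q+1}\,E(S).
\]
As $S\cup\{y\}$ is an arc, the lines $\ell_{xy}$ with $x\in S$ are distinct, and they meet only at $y$. The left side is therefore the number of points of $U\setminus\{y\}$ on these lines. No arc containing $S\cup\{y\}$ contains such a point. So all of these points belong to $V(S)$ but not to its subset $V(S\cup\{y\})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cover}}

\begin{lemma}\label{lem:small}
If $\cF$ is a non-empty family of non-empty arcs, then some member of $\cF$ has a subset $S$ with $1\le|S|\le s$ and $|V(S)|\le q+2$.
\end{lemma}

\begin{proof}
Let $S_1$ consist of one point from a member of $\cF$. As long as $E(S_i)>0$, obtain $S_{i+1}$ by adding the point given by Lemma \ref{lem:step}. Each $S_i$ has $i$ points and lies in a member of $\cF$. If $E(S_1),\dots,E(S_s)$ were all positive, then $1-u\le e^{-u}$ and \eqref{s} would give the contradiction
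\[
1\le E(S_s)\le E(S_1)\prod_{i=1}^{s-1}e^{-i/(q+1)}<q^2e^{-\binom s2/(q+1)}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Start with the family $\cF$ of all non-empty arcs. While $\cF$ is non-empty, apply Lemma \ref{lem:small} to it, put $V(S)$ into $\cC$, and delete from $\cF$ every arc containing $S$. Each deleted arc lies in the set just recorded, which has at most $q+2$ points.

No set $S$ is chosen twice, since after its first use no remaining arc contains it. There are at most $(q^2)^s$ non-empty sets of at most $s$ points. So $\cF$ is exhausted after at most $q^{2s}$ rounds. Counting the $k$-element subsets of the members of $\cC$ gives \eqref{main}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:RW}}\label{sec:RW}

We may assume that $k\le q+2$, since otherwise $A(q,k)=0$. For any integer $N\ge q+2$ we have $\frac{q+2-j}{N-j}\le\frac{q+2}{N}$ for $0\le j<k$. Hence \eqref{main} gives
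\begin{equation}\label{absorb}
A(q,k)\le q^{2s}\Bigl(\frac{q+2}{N}\Bigr)^k\binom Nk .
\end{equation}
Take $N=2q$. As $k\ge q^{1/2+\delta}$ and $q$ is large, the factor in front of the binomial coefficient is at most $q^{2s}(2/3)^k\le1$. Also $q^t\le q+2\le q^{1+3\delta/2}$, so $2-t+3\delta/2\ge1$. Therefore
\[
A(q,k)\le\binom{2q}{k}\le\binom{2q^{2-t+3\delta/2}}{k},
\]
as claimed. \qed

\subsection{Proof of Corollary \ref{cor:N}}

For the first part, again assume $k\le q+2$, and use \eqref{absorb} with $N=\lfloor(1+\epsilon)q\rfloor$. For large $q$, the factor in front of $\binom Nk$ is at most $q^{2s}(1+\epsilon/2)^{-k}$. This is at most $1$ if $K$ is large enough in terms of $\epsilon$.

For the second part, the parabola and Theorem \ref{thm:cover} place the number of arcs between $2^q$ and $q^{2s}2^{q+2}$. \qed

\subsection{Proof of Theorem \ref{thm:random}}

Let $k=\lceil6(q+2)p+4s\log q\rceil$, which has the required order of magnitude. By the union bound and \eqref{main},
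\[
\P[a(Q)\ge k]\le A(q,k)p^k\le q^{2s}\Bigl(\frac{e(q+2)p}{k}\Bigr)^k\le q^{2s}2^{-k}\le q^{-2s},
\]
which proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:BS}}

This deduction is the one given in \cite{RW}, and we include it for completeness. Put $n=q^{\frac{l-2}{l-1}}$, and let $Q$ be $p$-random with $p=n/(4q^2)$. The expected number of collinear $j$-tuples in $Q$ is $(q^2+q)\binom qjp^j\le q^{j+2}p^j$. This is at most $n/256$ for $j=l$, and at most $n^{\frac{2l-5}{l-2}}/64$ for $j=3$.

By Chebyshev's inequality, Markov's inequality and Theorem \ref{thm:random}, for large $q$ the following hold together with positive probability:
\begin{itemize}
\item $|Q|\ge n/8$;
\item $Q$ has at most $n/16$ collinear $l$-tuples and at most $n^{\frac{2l-5}{l-2}}$ collinear triples;
\item $a(Q)=O(q^{1/2}(\log q)^{3/2})$.
\end{itemize}
Fix such a $Q$, and form $P$ by removing one point from each collinear $l$-tuple. Then $|P|\ge n/16$, so $P$ has $O(|P|^{\frac{2l-5}{l-2}})$ collinear triples and $|P|^{\frac{l-1}{l-2}}\ge q/64$. Finally, $a(P)\le a(Q)\le(q/64)^{1/2+\delta}$ for large $q$. \qed

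\end{document}
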